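\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}

\title{Periodic solutions of a stem cell equation\\ with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the existence of periodic solutions for the stem cell maturation equation of Getto and Waurick. Its delay is defined implicitly by an ODE, and the rates of growth, commitment and maturation may all be regulated, so the equation is not a cyclic feedback system. First, we show that linear instability of the positive equilibrium implies the existence of a slowly oscillating periodic solution, under one explicit inequality that puts no restriction on the strength of the stem cell feedback. Second, without this inequality, periodic solutions exist once the stem cell feedback exceeds an explicit bound. Third, for slow maturation and saturating rates there is an orbitally asymptotically stable periodic solution that attracts all small initial populations, and we compute its asymptotic period from the rates of individual cells. The first result rests on a cone that stays invariant in the presence of the non-cyclic couplings.
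\end{abstract}

\noindent{\footnotesize\textbf{Mathematics subject classification 2020:} 34K13; 34K43; 92C37}

\tableofcontents

\section{Introduction}

This paper is about periodic solutions of the system
\begin{align}
w'(t)&=q(v(t))\,w(t),\label{w}\\
v'(t)&=\beta\bigl(v(t-\tau(v_t))\bigr)\,w(t-\tau(v_t))\,\cF(v_t)-\mu v(t),\label{v}
\end{align}
where $v_t(s)=v(t+s)$ for $s\le0$. The functionals $\tau$ and $\cF$ come from a maturation law. Given numbers $x_1<x_2$ and a history $\psi$, let $X$ and $\tau(\psi)$ be determined by
\begin{equation}\label{X}
X'(s)=g(X(s),\psi(s))\quad(s\le 0),\qquad X(0)=x_2,\qquad X(-\tau(\psi))=x_1,
\end{equation}
and put
\begin{equation}\label{F}
\cF(\psi)=G(\psi(0))\exp\int_{-\tau(\psi)}^0d(X(s),\psi(s))\,ds .
\end{equation}
For $G=1$ this is the equation in the preprint version of Getto and Waurick \cite{GW}. The form derived from the transport equation, which is used in \cite{BGR}, is included as well. With a commitment rate $\gamma$, it arises on replacing $(\beta,G,d)$ by $(\gamma/g(x_1,\cdot),\,g(x_2,\cdot),\,d-\partial_1g)$.

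The unknowns $w$ and $v$ count stem cells and mature cells. Stem cells have net growth rate $q$ and leave their compartment at rate $\beta$. A cell that has left moves from maturity $x_1$ to maturity $x_2$ with speed $g$, and on the way its cohort has net growth rate $d$. Mature cells die at rate $\mu$ and regulate all other rates. See \cite{DMPZ,GW} for the biology.

Getto and Waurick established well-posedness. They closed by asking whether periodic solutions exist and how they depend on mechanisms at the cell level. Getto, Gyllenberg, Nakata and Scarabel \cite{GGNS} justified linearization and computed stability boundaries. Bal\'azs, Getto and R\"ost \cite{BGR} constructed a semiflow on a convex set of Lipschitz functions, with an existence proof for periodic solutions as a stated future objective. To our knowledge no such proof has been given. The local Hopf theorem \cite{Sieber} only reaches parameters near the stability boundary. The global Hopf theorem \cite{HW} needs bounds for the period. Computer-assisted proofs \cite{BBCCL} treat specified rates and parameters, so far for other equations.

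The classical global results on periodic solutions use a sign condition on the feedback. This holds for scalar equations \cite{HT}, for second order and cyclic systems \cite{adH,MPS,ILW}, and for state-dependent delays \cite{Alt,SK,MPN,MPNP}. In (\ref{w}--\ref{v}) the loop $v\to w\to v$ has the right sign. But the factor $\beta\cF$ feeds the whole history of $v$ back into the equation for $v$, with no definite sign. So the number of sign changes of $v-v^*$, where $v^*$ is the equilibrium value, can increase. Moreover, if $g$ does not factorize, the usual time change to a constant delay is not available.

We prove three results, collected in Theorem \ref{main}. Let $h$ be the maximal maturation time and let $L$ measure the relative sensitivity of $\beta\cF$ to $v$.
\begin{itemize}
\item If $\mu h(1+e^{2L})<\log\bigl(2/(1-e^{-2L})\bigr)$, then a periodic solution exists \emph{whenever the positive equilibrium is linearly unstable}. No rate needs to be monotone, and $q$ may be arbitrarily large.
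\item For all values of $\mu h$ and $L$, a periodic solution exists if $q$ is decreasing and exceeds an explicit size.
\item If maturation is slow and the rates saturate, there is a stable periodic orbit that attracts all small initial populations. Its period has an explicit asymptotic formula.
\end{itemize}
We do not prove that instability implies a periodic solution for all rates. The remaining range is described in Section \ref{disc}.

Several ingredients are classical. Exponentially weighted monotonicity appears in \cite{HT}, our comparison argument is of the kind used for small delays in \cite{Driver}, and rescaling a cone map near its vertex goes back to Krasnosel'skii \cite{Kr}. Excluding double zeros by a dimension count is familiar from the theory of cyclic systems \cite{MPS}. Contracting return maps for state-dependent delays were used by Walther \cite{Wa}. The new point behind the first result is Lemma \ref{phase}: whenever $v$ returns to $v^*$, the stem cell signal already in transit dominates the non-cyclic feedback, and this property reproduces itself at the next return.

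The exposition is top down. Section \ref{res} states the results, first for general functionals and then in terms of the rates. Each subsection of Section \ref{proofs} proves the corresponding subsection of Section \ref{res}.

\section{Existing results and main results}\label{res}

\subsection{A class of equations with ordered maturation}\label{r1}

Let $0<h_0\le h$ and let $C_+=C([-h,0],[0,\infty))$ carry the maximum norm $\|\cdot\|$. We consider
\begin{equation}\label{gen}
w'(t)=q(v(t))w(t),\qquad v'(t)=B(v_t)\,w(\s(t))-\mu v(t),\qquad \s(t):=t-\tau(v_t),
\end{equation}
with $\mu>0$, under the following hypothesis (H).
\begin{itemize}
\item[(H1)] $q\in C^1([0,\infty))$, and for some $v^*>0$ one has $q>0$ on $[0,v^*)$ and $q<0$ on $(v^*,\infty)$.
\item[(H2)] $\tau:C_+\to[h_0,h]$ and $B:C_+\to(0,B_+]$ are continuous. They are Lipschitz on every bounded set of functions with a common Lipschitz constant.
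\item[(H3)] If $\chi=\psi$ on $[-\tau(\psi),0]$, then $\tau(\chi)=\tau(\psi)$ and $B(\chi)=B(\psi)$.
\item[(H4)] There is $s_0>0$ such that $s_0(t'-t)\le\s(t')-\s(t)\le(t'-t)/s_0$ for all continuous $v\geq0$ and all $t<t'$.
\end{itemize}
Thus cells arrive in the order of their departure. We write $\rho:=\s^{-1}$ for the arrival time. For a solution $x=(w,v)$ we define the \emph{reduced segment}
\[
\hat x_t(\theta):=x\bigl(t+\max\{\theta,-\tau(v_t)\}\bigr),\qquad\theta\in[-h,0].
\]
Initial histories $(w_0,v_0)$ are always Lipschitz, with $w_0>0$ and $v_0\ge0$. Part (a) of the next lemma is known, see \cite{BGR}.

\begin{lemma}\label{wp}
Suppose that (H) holds.
\begin{itemize}
\item[(a)] Each initial history determines a unique solution on $[0,\infty)$. It satisfies $w>0$ and $v\ge0$, and on compact time intervals it depends continuously on the history in the maximum norm.
\item[(b)] The solution with initial history $\hat x_t$ equals $x(t+\cdot)$ on $[0,\infty)$. In particular, if $\hat x_\Pi=x_0$ for some $\Pi>0$, then $x|_{[0,\infty)}$ extends to a $\Pi$-periodic solution on $\R$.
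\end{itemize}
\end{lemma}

\subsection{Periodic solutions from instability}\label{r2}

The positive equilibrium is $(w^*,v^*)$, where $w^*=\mu v^*/B(v^*)$. Put
\[
b(\chi):=\log\frac{B(v^*(1+\chi))}{B(v^*)},\qquad r:=-v^*q'(v^*),\qquad\tau^*:=\tau(v^*).
\]
We use the following hypothesis (L).
\begin{itemize}
\item[(L1)] $r>0$, and $|b(\chi)|\le L\|\chi\|$ for some $L\ge0$ and all continuous $\chi\ge-1$.
\item[(L2)] There is a bounded linear functional $\cB$ on $C([-h,0])$ such that $b(\e_n\chi_n)/\e_n\to\cB\chi$ whenever $\e_n\downarrow0$ and $\|\chi_n-\chi\|\to0$.
\end{itemize}
The characteristic function at the equilibrium is
\begin{equation}\label{char}
\Delta(\zeta)=\zeta^2+\mu\zeta\bigl(1-\cB e^{\zeta\,\cdot}\bigr)+\mu r e^{-\zeta\tau^*}.
\end{equation}

\begin{definition}
A periodic solution is \emph{slowly oscillating} if $v-v^*$ has exactly two zeros per minimal period, both simple, and consecutive zeros $t<t'$ satisfy $t<\s(t')$.
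\end{definition}

\begin{theorem}\label{A}
Suppose that (H) and (L) hold, and that $L=0$ or
\begin{equation}\label{C}
\mu h\,(1+e^{2L})<\log\frac{2}{1-e^{-2L}}.
\end{equation}
If $\Delta$ has a zero with positive real part, then (\ref{gen}) has a positive slowly oscillating periodic solution.
\end{theorem}

For any given $L$, inequality (\ref{C}) holds if $\mu h$ is small. For any given $\mu h$, it holds if $L$ is small.

\subsection{Periodic solutions from strong feedback}\label{r3}

Now let $q$ be nonincreasing, and choose $0<v_-<v^*<v_+$ with
\[
\kappa:=q(v_-)=-q(v_+).
\]
Suppose that $B(\psi)\ge B_->0$ whenever $\|\psi\|\le v_+e^{\mu h}$. Define
\[
w_-:=\frac{\mu v_-}{2B_+},\qquad w_+:=\frac{2\mu v_+}{B_-},\qquad D:=\log\frac{w_+}{w_-},\qquad Q:=\max_{0\le v\le B_+w_+/\mu}|q(v)|.
\]

\begin{theorem}\label{B}
Suppose that (H) holds and that, with these constants,
\begin{equation}\label{strong}
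\kappa h_0>\Bigl(1+\frac{Q}{s_0\kappa}\Bigr)D+\frac{2\kappa}{\mu}\log\frac{v_+}{v_-}.
\end{equation}
Then (\ref{gen}) has a positive periodic solution with $\min w<w_-$ and $\max w>w_+$.
\end{theorem}

\subsection{Conditions on the vital rates}\label{r4}

For (\ref{w}--\ref{F}) we assume the following.
\begin{itemize}
\item[(R)] $\mu>0$ and $q$ satisfies (H1). The functions $\beta,G\in C^1([0,\infty))$ are positive and bounded. The functions $g,d\in C^1([x_1,x_2]\times[0,\infty))$ are bounded, so are $\partial_1g$ and $\partial_1d$, and $\inf g>0$.
\end{itemize}
We set
\[
h_0:=\int_{x_1}^{x_2}\frac{dx}{\sup_vg(x,v)},\qquad h:=\int_{x_1}^{x_2}\frac{dx}{\inf_vg(x,v)},\qquad\vartheta(x):=\int_x^{x_2}\frac{d\xi}{g(\xi,v^*)},
\]
so that $\tau^*=\vartheta(x_1)$. With $[f]:=\sup_{v\ne v^*}|f(v)-f(v^*)|/|v/v^*-1|$ we define
\begin{align}
L&:=[\log\beta]+[\log G]+\int_{x_1}^{x_2}\bigl[(d/g)(x,\cdot)\bigr]\,dx,\label{L}\\
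\cB\chi&:=v^*\Bigl(\frac{\beta'(v^*)}{\beta(v^*)}\chi(-\tau^*)+\frac{G'(v^*)}{G(v^*)}\chi(0)+\int_{x_1}^{x_2}\partial_2(d/g)(x,v^*)\,\chi(-\vartheta(x))\,dx\Bigr).\label{cB}
\end{align}

To describe slow maturation we replace $(g,d)$ by $(g/T,d/T)$ with $T$ large. This slows all processes of the maturing cells by the same factor. We call the rates \emph{saturating} if $\inf\beta>0$, $\inf G>0$ and, as $v\to\infty$, uniformly in $x$,
\[
q(v)\to-q_\infty\in(-\infty,0),\qquad g(x,v)\to g_\infty(x),\qquad v\bigl(|q'|+|\beta'|+|G'|+|\partial_2g|+|\partial_2d|\bigr)\to0 .
\]
In this case we write
\[
q_0:=q(0),\qquad\tau_0:=\int_{x_1}^{x_2}\frac{dx}{g(x,0)},\qquad\tau_\infty:=\int_{x_1}^{x_2}\frac{dx}{g_\infty(x)}.
\]
The main result of the paper is the following.

\begin{theorem}\label{main}
Suppose that the rates satisfy (R).
\begin{itemize}
\item[(a)] Let $q'(v^*)<0$, and let $L$ from (\ref{L}) be zero or satisfy (\ref{C}). If (\ref{char}), with $\cB$ from (\ref{cB}), has a zero with positive real part, then (\ref{w}--\ref{F}) has a positive slowly oscillating periodic solution.
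\item[(b)] Let $q$ be strictly decreasing. There is a number $R_0$, computable from (\ref{strong}), such that for every $R>R_0$ the system with $Rq$ in place of $q$ has a positive nonconstant periodic solution.
\item[(c)] Let $q$ be strictly decreasing and let the rates be saturating. There are $T_0,w_-,v_->0$ such that for every $T\ge T_0$ the system with $(g/T,d/T)$ in place of $(g,d)$ has an orbitally asymptotically stable positive periodic solution. Every solution with $w_0\le w_-$ and $v(0)\le v_-$ converges exponentially to a time translate of it. As $T\to\infty$, its minimal period $\Pi_T$ and its amplitude satisfy
\begin{equation}\label{period}
\frac{\Pi_T}{T}\to\Pi:=\Bigl(1+\frac{q_\infty}{q_0}\Bigr)\Bigl(\tau_\infty+\frac{q_0\tau_0}{\min\{q_\infty,\mu\}}\Bigr),\qquad\frac{\log\max w}{T}\to q_0\tau_0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $\beta$ and $G$ are constant and that $d/g$ does not depend on $v$. Then $L=0$, however $g$ depends on $x$ and $v$. Part (a) gives a periodic solution for every $\mu$ and every $r>\omega/\sin\omega\tau^*$, where $\omega\in(0,\pi/(2\tau^*))$ solves $\omega\tan\omega\tau^*=\mu$.

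An example with $L>0$ is regulated self-renewal. Take constant $g,d,G$ and
\[
q=(2s-1)p,\qquad\beta=2(1-s)p,\qquad s(v)=\frac{a}{1+kv},
\]
with $p,k>0$ and $\frac12<a<1$. These rates are saturating. Since $\log\beta$ is increasing and concave, $L=-\log(2-2a)$. For $a=0.8$, inequality (\ref{C}) holds for all $p$ and $k$ if $\mu h\le0.11$.
\end{remark}

\section{Proofs of Section \ref{res}}\label{proofs}

\subsection{A class of equations with ordered maturation -- proofs of \ref{r1}}

\begin{proof}[Proof of Lemma \ref{wp}]
(a) Extend $\tau$ and $B$ to all continuous histories by composing with $\psi\mapsto\max\{\psi,0\}$. The right hand side of (\ref{gen}) is then continuous, so local solutions exist \cite[Theorem 2.2.1]{HVL}. They satisfy $w>0$, and $v\geq0$ because $v'\ge-\mu v$. Since $q$ and $B$ are bounded above, solutions grow at most exponentially and are global. They are Lipschitz on compact intervals, so (H2) and Gronwall's inequality give uniqueness. Uniqueness implies continuous dependence \cite[Theorem 2.2.2]{HVL}.

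(b) Replace $x$ by the constant $x(\s(t))$ to the left of $\s(t)$. By (H3) and (H4) this does not change the right hand side of (\ref{gen}) at any time $\ge t$. The claim follows from uniqueness.
\end{proof}

We shall often use the following consequence of $v'\ge-\mu v$:
\begin{equation}\label{back}
v(s)\le e^{\mu(t-s)}v(t),\qquad0\le s\le t .
\end{equation}

\subsection{Periodic solutions from instability -- proofs of \ref{r2}}

In this subsection the hypotheses of Theorem \ref{A} hold. Put $u=\log(w/w^*)$, $y=v/v^*-1$ and $U(t)=u(\s(t))$. Then (\ref{gen}) becomes
\begin{equation}\label{uy}
u'=p(y),\qquad y'=\mu\bigl(E(U+b(y_t))-y\bigr),
\end{equation}
where $p(y)=q(v^*(1+y))$ and $E(x)=e^x-1$. We call this the \emph{nonlinear system}. The \emph{linear system} is (\ref{uy}) with $p(y)=-ry$, $E(x)=x$, $b=\cB$ and $\s(t)=t-\tau^*$. By (H3) and (L), both systems satisfy
\begin{equation}\label{bloc}
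|b(y_t)|\le L\max_{[\s(t),t]}|y| .
\end{equation}

We shall use the following \emph{rescaling argument}. Let $(u_n,y_n)$ solve either system, let $\delta_n\downarrow0$, and suppose that the functions $(u_n,y_n)/\delta_n$ are uniformly bounded on compact intervals. By (\ref{uy}) and (\ref{bloc}) so are their derivatives. Hence a subsequence converges locally uniformly. By (L2), continuity of $\tau$ and dominated convergence in the integrated equations, the limit solves the linear system.

Choose $K>L$ such that (\ref{C}) holds with $K$ in place of $L$. This is also possible if $L=0$. Define
\[
\Lambda:=\tfrac12(e^{2K}-1),\qquad k:=\Lambda/K\ge1,\qquad\lambda:=2\mu(1+\Lambda).
\]
Then (\ref{C}) reads $e^{\lambda h}<2+1/\Lambda$. Two equivalent forms of this are
\begin{equation}\label{const}
\mu(1+\Lambda e^{\lambda h})<\lambda,\qquad\Lambda(e^{\lambda h}-1)<1+\Lambda .
\end{equation}

\subsubsection{An invariant cone}

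We treat both systems and both signs of $y$ together. The nonlinear system with the lower sign is called the \emph{bounded case}, because there $-y\le1$. By convexity of the exponential, for $a\ge0$,
\begin{equation}\label{E}
\pm x\ge-a\quad\Longrightarrow\quad\pm E(x)\ge-ka,
\end{equation}
provided that $a\le2K$ in the bounded case. A strict premise gives a strict conclusion.

\begin{definition}
A solution has property $(Z_\pm)$ at time $t$ if
\[
y(t)=0\qquad\text{and}\qquad\min_{[\s(t),t]}(\pm u)>L\max_{[\s(t),t]}|y| .
\]
It has property $(P_\pm)$ at time $t$ if it solves (\ref{uy}) from time $\s(t)$ on, $\pm y>0$ on $(\s(t),t]$, and $\pm e^{\lambda s}y(s)$ is nondecreasing on $[\s(t),t]$.
\end{definition}

\begin{lemma}\label{phase}
Consider a solution of either system and write $\eta=\pm y$.
\begin{itemize}
\item[(a)] If $(Z_\pm)$ holds at $t_0$, then $\eta'(t_0)>0$ and $(P_\pm)$ holds at $\rho(t_0)$.
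\item[(b)] Let $(P_\pm)$ hold at $\rho(t_0)$, and let $t_1\le\infty$ be the first zero of $y$ after $\rho(t_0)$. Let $m\ge0$ satisfy $\pm U\ge-m$ on $[\rho(t_0),t_1)$, with $m\le K$ in the bounded case. Then
\begin{equation}\label{mono}
e^{\lambda t}\Bigl(\eta(t)+\frac{km}{1+\Lambda}\Bigr)\quad\text{is nondecreasing on }[t_0,t_1).
\end{equation}
\item[(c)] Let $(P_\pm)$ hold at $\rho(t_0)$ and let $t_1<\infty$. Then $m:=\mp U(t_1)$ is positive, and
\begin{equation}\label{exit}
\min_{[\s(t_1),t_1]}(\mp u)=m\ge K\max_{[\s(t_1),t_1]}|y| .
\end{equation}
In particular $(Z_\mp)$ holds at $t_1$. Moreover, with a constant $C_1$ independent of the solution,
\begin{equation}\label{tail}
\eta(s)\le C_1m\qquad\text{for }\max\{t_0,t_1-2h-1\}\le s\le t_1 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $t\in[t_0,\rho(t_0)]$ let $\bar\eta(t)=\max_{[t_0,t]}|\eta|$. Property $(Z_\pm)$ and (\ref{bloc}) give $\pm(U+b(y_t))>-K\bar\eta$. As long as $\eta\ge0$ on $[t_0,t]$, we obtain from (\ref{E}) that
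\[
\eta'>-\mu\eta-\mu\Lambda\bar\eta .
\]
In particular $\eta'(t_0)>0$. Suppose that $\eta'+\lambda\eta$ has a first zero $t\le\rho(t_0)$. Then $e^{\lambda s}\eta(s)$ increases on $[t_0,t]$, and $t-t_0\le h$. Hence $\bar\eta(t)\le e^{\lambda h}\eta(t)$. By (\ref{const}) this gives $\eta'(t)>-\lambda\eta(t)$, a contradiction.

(b) Let $Y=\eta+km/(1+\Lambda)$, and let bars now denote maxima over $[\s(t),t]$. On $[\rho(t_0),t_1)$ we have $\pm(U+b(y_t))\ge-(m+K\bar\eta)$. So (\ref{E}) yields
\[
Y'\ge-\mu\eta-\mu km-\mu\Lambda\bar\eta=-\mu Y-\mu\Lambda\bar Y .
\]
By $(P_\pm)$, the function $e^{\lambda s}Y(s)$ is nondecreasing on $[t_0,\rho(t_0)]$. If it is nondecreasing on $[t_0,t]$ for some $t\in[\rho(t_0),t_1)$, then $\bar Y(t)\le e^{\lambda h}Y(t)$. Since $Y(t)>0$, (\ref{const}) gives $Y'(t)+\lambda Y(t)>0$. Thus monotonicity continues beyond $t$, which proves (\ref{mono}).

(c) The function $\pm u$ decreases on $[t_0,t_1]$, so $\pm U$ decreases on $[\rho(t_0),t_1]$. If $\pm U(t_1)\ge0$, then (b) with $m=0$ gives $\eta(t_1)>0$, which is false. So $m=\mp U(t_1)>0$. As $\s(t_1)>t_0$, the equality in (\ref{exit}) follows from the monotonicity of $u$.

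In the bounded case with $m>K$ we have $\eta\le1<m/K$, and the remaining claims are clear. Otherwise (b) applies with this $m$. Since $\eta(t_1)=0$, it gives
\[
K\eta(s)\le\frac{\Lambda\,(e^{\lambda(t_1-s)}-1)}{1+\Lambda}\,m,\qquad t_0\le s\le t_1 .
\]
This implies (\ref{tail}) and, by (\ref{const}), the inequality in (\ref{exit}).
\end{proof}

We call an interval $[t_0,t_1)$ as in (b) a \emph{phase}, and the number $m$ in (c) its \emph{exit value}. Every phase is longer than $h_0$. By induction, once a solution has one of the properties $(Z_\pm)$, $(P_\pm)$, all later zeros of $y$ are simple.

\subsubsection{Consequences of instability}

\begin{lemma}\label{dim}
For every solution $x=(u,y)$ of the linear system on $\R$ there is a solution $\tilde x$ on $\R$ with the following properties. Both $\tilde x(t)$ and $\tilde x'(t)$ tend to zero as $t\to-\infty$, and $x+\tilde x$ has none of the properties $(Z_\pm)$, $(P_\pm)$ at any negative time.
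\end{lemma}

\begin{proof}
If $\Delta(\zeta)=0$, then $(-r/\zeta,1)e^{\zeta t}$ solves the linear system. At a double zero, so does its derivative with respect to $\zeta$. We have $\Delta(0)>0$, and $\Delta(\zeta)\to\infty$ as $\zeta\to+\infty$. Hence the open right half plane contains either a pair of nonreal zeros or two real zeros counted with multiplicity.

In each case we get a two-dimensional real space of solutions $\tilde x=(\tilde u,\tilde y)$ that decay at $-\infty$, and $\tilde x\mapsto(\tilde y(0),\tilde y'(0))$ maps this space onto $\R^2$. Choose $\tilde x$ so that $y+\tilde y$ has a double zero at $0$, and apply the remark preceding the lemma.
\end{proof}

Next we show that the amplitude cannot collapse during a phase.

\begin{lemma}\label{nocollapse}
For each $y_*>0$ there is $c\in(0,1)$ with the following property. Let $[t_0,t_1)$ be a phase of the nonlinear system on which $y\le y_*$, or a phase of the linear system on which $u$ is bounded. Then $t_1<\infty$, and the exit value satisfies $m\ge c\min\{|u(t_0)|,1\}$ whenever $(Z_\pm)$ holds at $t_0$.
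\end{lemma}

\begin{proof}
Write $\xi=\pm u$ and $\eta=\pm y$. By (H1) and $r>0$, there are constants $c_1,c_2>0$ such that
\begin{equation}\label{sector}
c_1\eta\le-\xi'\le c_2\eta
\end{equation}
on all phases under consideration.

\emph{Step 1: on an infinite phase, $\xi$ decreases to zero.} In the nonlinear system, too, the monotone function $u$ is bounded. Indeed, $u\to-\infty$ would imply $v\to0$ because $B\le B_+$, which is impossible if $y>0$. If $y<0$, then $b\ge-L$, so $u\to\infty$ would imply $v\to\infty$.

Hence $\eta$ is integrable by (\ref{sector}). It is also bounded. In the linear system this follows from (\ref{mono}) with $m=\sup|\xi|$, which gives $\eta(s)\le e^\lambda(\int_s^{s+1}\eta+km)$. So $\eta'$ is bounded and $\eta\to0$. Now (\ref{uy}) shows that $y'\to\mu E(u(\infty))$, whence $u(\infty)=0$. We assign the exit value $m=0$ to such a phase.

\emph{Step 2: a limiting solution.} If the lemma is false, there is a sequence of phases along which $\delta_0:=\min\{\xi(t_0),1\}$ is positive and $m/\delta_0\to0$. We suppress its index. We may assume $m\le K$, so (\ref{mono}) holds. On $J:=[t_0,\s(t_1))$, where $\s(\infty)=\infty$, the function $N:=\xi+2m$ decreases from a value $\ge\delta_0$ to $m$.

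If $s,s+1\in J$, then (\ref{mono}) and (\ref{sector}) give
\[
N(s)\ge c_1\int_s^{s+1}\eta\ge c_1\bigl(e^{-\lambda}\eta(s)-km\bigr).
\]
For the remaining $s\in J$ we have (\ref{tail}). So there is a constant $C$, the same for the whole sequence, with
\begin{equation}\label{harnack}
\eta\le CN,\qquad-CN\le N'\le0\qquad\text{on }J.
\end{equation}
Choose $\delta>0$ with $m/\delta\to0$ and $\delta/\delta_0\to0$, and choose $s\in J$ with $N(s)=\delta$. By (\ref{harnack}), the distances from $s$ to both ends of $J$ tend to infinity, and $(\xi,\eta)(s+\cdot)/\delta$ is uniformly bounded on compact intervals. The rescaling argument yields a solution $x=(u,y)$ of the linear system on $\R$ such that $u(0)=1$, $u$ is nonincreasing, $y\ge0$, and $e^{\lambda t}y(t)$ is nondecreasing.

\emph{Step 3: contradiction.} By (\ref{bloc}), (\ref{const}) and $L\le\Lambda$, this solution satisfies
\[
y'(t)+\lambda y(t)\ge\mu u(t-\tau^*)+(\lambda-\mu-\mu Le^{\lambda h})\,y(t)\ge\mu\qquad(t\le0).
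\]
Integrating from $-\infty$ and using $y\ge0$, we get $y\ge\mu/\lambda$ on $(-\infty,0]$. With $\tilde x$ from Lemma \ref{dim}, these two inequalities show that $x+\tilde x$ has property $(P_+)$ at all sufficiently negative times. This contradicts Lemma \ref{dim}.
\end{proof}

\subsubsection{The return map}

Let $\cK$ be the set of Lipschitz histories $(\varphi,\psi)$ for $(u,y)$ such that $\varphi$ is nondecreasing and
\[
\varphi(-h)>0,\qquad-1\le\psi\le0,\qquad\psi(0)=0,\qquad K\|\psi\|\le\varphi(-h).
\]
A solution $x=(u,y)$ of the nonlinear system that starts in $\cK$ has property $(Z_+)$ at time $0$. On its first phase $U\le\varphi(0)$, so $y$ has an upper bound that depends only on $\varphi(0)$. By Lemmas \ref{phase} and \ref{nocollapse}, a finite positive phase $[0,t_1)$ is followed by a finite negative phase $[t_1,t_2)$. Denote their exit values by $m_1$ and $m_2$, and define
\[
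\mathcal R(\varphi,\psi):=\hat x_{t_2}=:(\hat\varphi,\hat\psi).
\]

\begin{lemma}\label{return}
The map $\mathcal R:\cK\to\cK$ is continuous, and $\hat\varphi(-h)=m_2$. There are constants $M,A$ such that on all of $\cK$
\begin{equation}\label{bounds}
\hat\varphi(0)\le M,\qquad\lip\hat\varphi\le A\hat\varphi(-h),\qquad\lip\hat\psi\le A\hat\varphi(-h).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{phase}(c) gives $\mathcal R(\cK)\subset\cK$ and $\hat\varphi(-h)=m_2$. The zeros $t_1,t_2$ are simple and all phases are longer than $h_0$. So $t_1$, $t_2$ and $\mathcal R$ are continuous by Lemma \ref{wp}(a).

Let $I=[\s(\s(t_2)),t_2]$. This interval has length at most $2h$ and lies in $[\s(t_1),t_2]\subset(0,\infty)$. On $I$ we have $|y|\le e^{2\mu h}$ by (\ref{back}), and $u\ge u(t_2)-2h\max q$. Variation of constants on $[t_2-h_0,t_2]$ gives
\[
1=1+y(t_2)\ge(1-e^{-\mu h_0})\exp\bigl(u(t_2)-2h\max q-Le^{2\mu h}\bigr).
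\]
This bounds $\hat\varphi(0)=u(t_2)$ by a constant $M$.

Let $s_*=\max\{t_1,t_2-2h\}$. On $[s_*,t_2]$ we have $|y|\le C_1m_2$ by (\ref{tail}). Since $u(\s(t_2))=m_2$ and $p$ is Lipschitz on $[-1,0]$, we also have $|u|\le C_2m_2$ there. If $I\not\subset[s_*,t_2]$, then $s_*=t_1$. In that case (\ref{exit}) and the monotonicity of $u$ show that $K|y|$ and $|u|$ are at most $|u(t_1)|\le C_2m_2$ on $[\s(t_1),t_1]$. Thus $|u|+|y|\le C_3m_2$ on $I$. As $m_2\le M$, the equations give $|u'|,|y'|\le Am_2$ on $[\s(t_2),t_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For small $\e>0$, let $\cK_\e$ consist of those $(\varphi,\psi)\in\cK$ that satisfy the three bounds (\ref{bounds}) and $\varphi(-h)\ge\e$. This set is nonempty, convex and compact. Define
\[
\mathcal R_\e:=\max\{1,\e/m_2\}\,\mathcal R .
\]
If $\e\le K$ and $(1+Ah)\e\le M$, then $\mathcal R_\e$ maps $\cK_\e$ continuously into itself. By Schauder's theorem it has a fixed point. If $m_2\ge\e$ at this point, then the point is fixed by $\mathcal R$. Lemmas \ref{wp}(b) and \ref{phase} then give a slowly oscillating periodic solution.

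It remains to exclude that, along a sequence $\e\downarrow0$, there are points $z_\e=(\varphi_\e,\psi_\e)\in\cK_\e$ with
\[
\varphi_\e(-h)=\e,\qquad\mathcal R(z_\e)=\varrho_\e z_\e,\qquad\varrho_\e=m_2/\e<1 .
\]
Lemma \ref{nocollapse}, applied to the second phase, gives $\e>m_2\ge c\min\{m_1,1\}$. So $m_1\le\e/c$ for small $\e$.

By (\ref{bounds}) we may assume that $z_\e/\e\to z$ and $\varrho_\e\to\varrho\le1$. By Gronwall's inequality and the rescaling argument, the corresponding solutions, divided by $\e$, converge locally uniformly to the solution $x=(u,y)$ of the linear system with history $z$. This solution has property $(Z_+)$ at time $0$. Since $m_1/\e$ and $m_2/\e$ are bounded, $u$ is bounded on the first phase of $x$, and then on the second. By Lemma \ref{nocollapse} both phases are finite. They end in simple zeros, so the times $t_1,t_2$ converge to these zeros.

Let $t_*$ be the second of them. Passing to the limit, we find $\hat x_{t_*}=\varrho z$. Here $\varrho>0$, because exit values are positive. By linearity, $x(t+t_*)=\varrho x(t)$ for $t\ge-\tau^*$. We use this identity to extend $x|_{[-\tau^*,\infty)}$ to a solution on $\R$.

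Take $\tilde x$ from Lemma \ref{dim}. Since $\varrho\le1$,
\[
\varrho^n(x+\tilde x)(t-nt_*)=x(t)+\varrho^n\tilde x(t-nt_*)\to x(t)\qquad(n\to\infty),
\]
locally uniformly. The limit has property $(Z_+)$ at the simple zero $t=0$, and the inequality in $(Z_+)$ is strict. Hence for large $n$ the solution $x+\tilde x$ has property $(Z_+)$ at a time near $-nt_*$. This contradicts Lemma \ref{dim}.
\end{proof}

\subsection{Periodic solutions from strong feedback -- proofs of \ref{r3}}

From now on $u=\log w$, $\ell_\pm=\log w_\pm$, $U=u\circ\s$ and $W=w\circ\s$. Under (\ref{strong}) we cannot control the zeros of $v-v^*$, so we follow level crossings of $w$ instead. We say that a solution has property $(\Sigma)$ at time $a$ if
\[
u(a)=\ell_-,\qquad u\le\ell_-\text{ on }[\s(a),a],\qquad v(a)\le v_- .
\]
Assume that $\|v_a\|\le v_+e^{\mu h}$, or that $B\ge B_-$ everywhere. By (\ref{back}), $B(v_t)\ge B_-$ whenever $t\ge a$ and $v(t)\le v_+$. So for $t\ge a$
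\begin{align}
W\ge w_+,\quad v\le v_+\quad&\Longrightarrow\quad v'\ge\mu v_+\ge\mu v,\label{up}\\
W\le w_-,\quad v\ge v_-\quad&\Longrightarrow\quad v'\le-\mu(v-v_-/2)\le-\mu v/2 .\label{down}
\end{align}

\begin{lemma}\label{cycle}
Suppose that (\ref{strong}) holds and that such a solution has property $(\Sigma)$ at $a$. Put $t_D:=D/(s_0\kappa)$. Then there are times
\[
a<\rho(a)<c<\rho(c)<f<a'
\]
with the following properties.
\begin{itemize}
\item[(i)] $u(c)=\ell_+$, and $(\Sigma)$ holds at $a'$, with $v(a')<v_-$ and $u<\ell_-$ on $[\s(a'),a')$. The function $u-\ell_-$ has exactly two zeros in $(a,a']$, both simple.
\item[(ii)] $v\le v_-$ on $[a,\rho(a)]$ and on $[f,\rho(a')]$.
\item[(iii)] $v(t)\ge v_+$ if $\rho(a)+t_D+1/\mu\le t\le\rho(c)$.
\item[(iv)] The conclusion of (\ref{down}) holds, and $v(t)\ge v_-$, if $\rho(c)+t_D\le t<f$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{First half.} On $[a,\rho(a)]$ we have $W\le w_-$. So $v\le v_-$ by (\ref{down}), and $u'\ge\kappa$. Hence $u$ reaches $\ell_+$ at a time $s\le a+D/\kappa<\rho(a)$, and $u(\rho(a))\ge\ell_-+\kappa h_0$.

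By (H4), the interval $[\rho(a),\rho(s)]$ has length at most $t_D$. On it $W\le w_+$, so $v\le B_+w_+/\mu$ and $u'\ge-Q$. By (\ref{strong}),
\[
u\ge\ell_-+\kappa h_0-Qt_D>\ell_++\frac{2\kappa}\mu\log\frac{v_+}{v_-}\qquad\text{on }[\rho(a),\rho(s)].
\]
After time $\rho(s)$ we have $W\ge w_+$, at least until $u$ returns to $\ell_+$. If $v(\rho(s))<v_+$, then by (\ref{up}) $v$ increases to $v_+$ within time $1/\mu$. On the way it spends at most the time $\mu^{-1}\log(v_+/v_-)$ in $[v_-,v_+]$. There $u'\ge-\kappa$, whereas $u'>0$ when $v<v_-$. So $v$ reaches $v_+$ while $u>\ell_+$.

From then on $v\ge v_+$ and $u'\le-\kappa$, until $u$ reaches $\ell_+$ at a finite time $c>\rho(s)$. Thus $u\ge\ell_+$ on $[\s(c),c]$ and $v(c)\ge v_+$.

\emph{Second half.} On $[c,\rho(c)]$ we still have $W\ge w_+$, $v\ge v_+$ and $u'\le-\kappa$. So $u$ crosses $\ell_-$ transversally at a time $s'\le c+D/\kappa$. Since $u'\le q(0)\le Q$ and $\rho(s')-\rho(c)\le t_D$,
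\[
u\le\ell_+-\kappa h_0+Qt_D<\ell_--\frac{2\kappa}\mu\log\frac{v_+}{v_-}\qquad\text{on }[\rho(c),\rho(s')].
\]
After time $\rho(s')$ we have $W\le w_-$, at least until $u$ returns to $\ell_-$. Let $f$ be the first time $\ge\rho(s')$ with $v\le v_-$. By (\ref{down}), between $\rho(s')$ and $f$ the function $v$ spends at most the time $2\mu^{-1}\log(v_+/v_-)$ in $[v_-,v_+]$. There $u'\le\kappa$, whereas $u'<0$ when $v>v_+$. So $f$ is finite and $u<\ell_-$ on $(s',f]$.

After time $f$ we have $v<v_-$ and $u'\ge\kappa$, until $u$ reaches $\ell_-$ at a time $a'$. Since $\s(a')>s'$, property $(\Sigma)$ holds at $a'$. The first step, applied at $a'$, completes (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $A>0$ let $\mathcal S$ be the compact convex set of histories $(\varphi,\psi)$ for $(u,v)$ with
\[
\varphi\le\varphi(0)=\ell_-,\qquad0\le\psi\le v_-e^{\mu h},\qquad\psi(0)\le v_-,\qquad\lip\varphi,\ \lip\psi\le A .
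\]
Apply Lemma \ref{cycle} with $a=0$, and map $(\varphi,\psi)$ to the reduced segment at time $a'$. This map is continuous by (i), because $u'\ge\kappa$ on $[0,h_0]$ for all these solutions.

By (\ref{back}), $v\le v_-e^{2\mu h}$ on $[\s(\s(a')),a']\subset(0,\infty)$. This bounds $|u'|$ and $u$ on that interval, and hence $|v'|$ on $[\s(a'),a']$, independently of $A$. The other inequalities that define $\mathcal S$ follow from (i) and (\ref{back}). So for large $A$ the map sends $\mathcal S$ into itself. Schauder's theorem and Lemma \ref{wp}(b) finish the proof.
\end{proof}

\subsection{Conditions on the vital rates -- proofs of \ref{r4}}

\subsubsection{Existence}

Let $B(\psi)=\beta(\psi(-\tau(\psi)))\cF(\psi)$, and let $J(\psi)$ denote the integral in (\ref{F}).

\begin{lemma}\label{rates}
Suppose that (R) holds. Then (H) holds. If $q'(v^*)<0$ and (\ref{L}) is finite, then (L) holds with (\ref{L}) and (\ref{cB}).

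For the rates $(g/T,d/T)$ with $T\ge1$, the delay bounds are $Th_0$ and $Th$, while $s_0$ and the bounds for $J$ can be chosen independently of $T$. Moreover, with $C$ independent of $T$,
\begin{equation}\label{diff}
|\tau(\psi)-\tau(\tilde\psi)|+|J(\psi)-J(\tilde\psi)|\le C\int_{-\min\{\tau(\psi),\tau(\tilde\psi)\}}^0\Gamma(\psi(s),\tilde\psi(s))\,ds,
\end{equation}
where $\Gamma(v,\tilde v)=\max_x|g(x,v)-g(x,\tilde v)|+\max_x|d(x,v)-d(x,\tilde v)|$.
\end{lemma}

\begin{proof}
The delay bounds and (H3) are clear from (\ref{X}). Let $X$ and $\tilde X$ belong to $\psi$ and $\tilde\psi$. On the interval of integration in (\ref{diff}), Gronwall's inequality gives
\[
|X-\tilde X|\le T^{-1}e^{h\sup|\partial_1g|}\int\Gamma .
\]
Both paths have speed at least $\inf g/T$, so this bounds the difference of the delays as claimed. The bound for $J$ follows because $d$ and $\partial_1d$ are bounded. This proves (\ref{diff}), and (H2) is a consequence.

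Implicit differentiation of the condition that the path starting from $x_1$ at time $\s(t)$ reaches $x_2$ at time $t$ gives
\[
\s'(t)=\frac{g(x_2,v(t))}{g(x_1,v(\s(t)))}\exp\Bigl(-\frac1T\int_{\s(t)}^t\partial_1g\Bigr),
\]
where the integral is taken along the path. So (H4) holds with $s_0=e^{-h\sup|\partial_1g|}\inf g/\sup g$.

Finally, let $-\vartheta(x,\psi)$ be the time at which $X=x$. Substituting $x=X(s)$, we obtain
\[
J(\psi)=\int_{x_1}^{x_2}(d/g)\bigl(x,\psi(-\vartheta(x,\psi))\bigr)\,dx .
\]
This shows that $J$ is bounded independently of $T$, and it gives (L1). For $T=1$ we have $\vartheta(x,\psi)\to\vartheta(x)$ uniformly in $x$ as $\psi\to v^*$. So the same formula gives (L2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Part (a) follows from Theorem \ref{A} and Lemma \ref{rates}.

For (b), choose $v_\pm$ with $q(v_-)=-q(v_+)$ so close to $v^*$ that $2\mu^{-1}\log(v_+/v_-)<h_0$. A constant $B_->0$ exists because $\beta$ and $G$ are positive and continuous and $J$ is bounded. Replacing $q$ by $Rq$ multiplies $\kappa$ by $R$ and leaves $D$ and $Q/\kappa$ unchanged. So (\ref{strong}) holds for all $R$ above an explicit value.
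\end{proof}

\subsubsection{The shape of the oscillation for slow maturation}

Assume now the hypotheses of Theorem \ref{main}(c). Fix $v_\pm$ with $q(v_-)=-q(v_+)$, and fix global bounds $0<B_-\le B\le B_+$, all independent of $T$. Then $w_\pm$ are independent of $T$, and (\ref{strong}) holds for large $T$.

A solution with property $(\Sigma)$ at a time $a_0$ runs through infinitely many cycles as in Lemma \ref{cycle}, which start at times $a_0<a_1<\cdots$. In what follows, the positive constants $C,c_0,c_1,\dots$ and all terms $O(\cdot)$ and $o(\cdot)$ for $T\to\infty$ are uniform over these solutions and their cycles.

The function $U$ has Lipschitz constant $\sup|q|/s_0$ after time $\rho(a_0)$. Variation of constants over $[t-1,t]$ therefore gives
\begin{equation}\label{vW}
W(t)\le Cv(t),\qquad\text{and hence}\qquad|v'(t)|\le Cv(t),\qquad\text{for }t\ge\rho(a_0)+1 .
\end{equation}
For a cycle put $\alpha=\rho(a)$, $\gamma=\rho(c)$ and $\alpha'=\rho(a')$. We call $[\alpha,f]$ its \emph{high interval} and $[f,\alpha']$ its \emph{low interval}.

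\begin{lemma}\label{shape}
Each cycle has length $O(T)$, and
\begin{equation}\label{low}
\log v(t)\le C-c_0\dist(t,\{f,\alpha'\})\qquad\text{on }[f,\alpha'].
\end{equation}
Each cycle after the first also satisfies
\begin{equation}\label{high}
\log v(t)\ge c_0\dist(t,\{\alpha,\gamma,f\})-C\qquad\text{on }[\alpha,f].
\end{equation}
Moreover, with $H:=\tau_\infty+q_0\tau_0/\min\{q_\infty,\mu\}$, it satisfies, up to errors $o(T)$,
\begin{equation}\label{times}
\alpha-a=\tau_0T,\qquad u(\alpha)=q_0\tau_0T,\qquad f-\alpha=HT,\qquad\alpha'-f=\frac{q_\infty}{q_0}HT .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{cycle}, $u'\ge\kappa$ on $[a,\alpha]$ and on $[f,\alpha']$. On $[\alpha,f]$ we have $u'\le-\kappa$ outside a set of measure $O(1)$. Since $q$ is bounded and the delay is $O(T)$, the quantities $u(\alpha)$, $c-\alpha$, $\log v(\gamma)$, $f-\gamma$, $u(f)$ and $\alpha'-f$ are, one after the other, seen to be $O(T)$. The same slope bounds give
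\[
u(s)\ge\kappa\dist(s,\{a,c\})-C\ \text{ on }[a,c],\qquad u(s)\le C-\kappa\dist(s,\{c,a'\})\ \text{ on }[c,a'].
\]
By (H4), the corresponding bounds hold for $U$ on $[\alpha,\gamma]$ and $[\gamma,\alpha']$, with $\kappa s_0$ in place of $\kappa$. Variation of constants from time $f$ now yields (\ref{low}). Estimate (\ref{high}) follows from (\ref{vW}) on $[\alpha,\gamma]$, and from (\ref{back}) and Lemma \ref{cycle}(iii),(iv) on $[\gamma,f]$.

Consequently, on low intervals the rates $q$ and $g$ differ from their values at $v=0$ by functions of time with integral $o(T)$. On high intervals after the first, they differ in the same way from their limits at $v=\infty$. Along a maturation path,
\[
\frac{d}{ds}\int_{x_1}^{X(s)}\frac{dx}{g(x,0)}=\frac{g(X(s),v(s))}{T\,g(X(s),0)} .
\]
So a path contained in a low interval takes the time $\tau_0T+o(T)$. Likewise, a path contained in a high interval takes the time $\tau_\infty T+o(T)$.

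Consider a cycle after the first. Then $[a,\alpha]$ lies in the preceding low interval, which gives the first two formulas in (\ref{times}). Since $u(c)=\ell_+$, we get $c-\alpha=q_0\tau_0T/q_\infty+o(T)$. Paths that start in $[\alpha,c]$ lie in the high interval. Hence
\[
\rho(\alpha)=\alpha+\tau_\infty T+o(T),\qquad U(t)=q_0\tau_0T-q_\infty(t-\rho(\alpha))+o(T)\ \text{ on }[\rho(\alpha),\gamma].
\]
On $[\alpha,\rho(\alpha)]$ the function $U$ increases. Variation of constants and the Lipschitz bound for $U$ give
\[
\log v(\gamma)=\max_{\alpha\le t\le\gamma}\bigl(U(t)-\mu(\gamma-t)\bigr)+o(T)=q_0\tau_0T\max\{0,1-\mu/q_\infty\}+o(T).
\]
By Lemma \ref{cycle}(iv) and $v'\ge-\mu v$, we have $f-\gamma=\mu^{-1}\log v(\gamma)+O(1)$. Adding the lengths of $[\alpha,\rho(\alpha)]$, $[\rho(\alpha),\gamma]$ and $[\gamma,f]$ gives the third formula in (\ref{times}). The fourth follows from $u(\alpha')=u(\alpha)+o(T)$.
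\end{proof}

\subsubsection{Stability for slow maturation}

Put $\e=\frac14\min\{\tau_0,\,q_\infty\tau_\infty/q_0\}$, and define
\[
t_*:=(\tau_0-\e)T,\qquad I:=[-2\e T,t_*].
\]
By (\ref{times}), low intervals after the first have length at least $(\tau_0+4\e)T-o(T)$. So for $n\ge2$, estimate (\ref{low}) gives
\begin{equation}\label{tiny}
v(a_n+s)\le e^{-c_1T}\qquad\text{for }-3\e T\le s\le t_*+\e T/2 .
\end{equation}
The path that starts at $a_n-2\e T$ arrives before $a_n+t_*$. Thus the restriction of $v$ to $a_n+I$ determines the future of the solution.

\begin{lemma}\label{contract}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions as above, translated so that $a_n=\tilde a_l=0$ for some $n,l\ge2$. Let $a'$ and $\tilde a'$ be the starting times of their next cycles, and let $\delta=\max_I|v-\tilde v|$. Then
\begin{equation}\label{grow}
|a'-\tilde a'|+\max_{[-2\e T,\,2\Pi T]}\Bigl(|u-\tilde u|+\frac{|v-\tilde v|}{1+v}\Bigr)\le e^{o(T)}\delta,
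\end{equation}
and for large $T$
\begin{equation}\label{shrink}
\max_{s\in I}|v(a'+s)-\tilde v(\tilde a'+s)|\le e^{-c_2T}\delta .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{tiny}), $\delta\le e^{-c_1T}$. Define $\omega(t)=0$ for $t\le t_*$ and
\[
\omega(t):=\frac{\max\{0,\ |v(t)-\tilde v(t)|-\delta e^{-\mu(t-t_*)}\}}{v(t)}\quad(t\ge t_*),\qquad\Omega(t):=\sup_{s\le t}\omega(s).
\]
Let $j=B(v_t)W$ be the inflow of mature cells, and define $\tilde j$ likewise. We work on the largest interval $[t_*,t^*]\subset[t_*,2\Pi T]$ on which
\begin{equation}\label{boot}
\omega\le\tfrac14,\qquad|\log j-\log\tilde j|\le1 .
\end{equation}
Estimate (\ref{j}) below shows that both inequalities are strict at $t_*$.

Let $\phi$ be any of the functions $q$, $\log\beta$, $\log G$, $g(x,\cdot)$, $d(x,\cdot)$. These have uniformly bounded derivatives, and $v\phi'(v)\to0$ uniformly as $v\to\infty$. If $v\ge1$, then $\tilde v\ge v/2$. So the mean value theorem gives
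\begin{equation}\label{phi}
|\phi(v)-\phi(\tilde v)|\le C\delta+\chi(v)\,\omega\qquad\text{on }[-2\e T,t^*],
\end{equation}
where $\chi$ is a fixed bounded function that tends to zero as $v\to0$ and as $v\to\infty$. By Lemma \ref{shape},
\begin{equation}\label{chi}
\int_{t_*}^{2\Pi T}\chi(v(t))\,dt=o(T).
\end{equation}
Define the nondecreasing function
\[
N(t):=T\delta+\Omega(t-Th_0)+\int_{t_*}^t\chi(v)\,\omega .
\]
Since $u(0)=\tilde u(0)$, (\ref{phi}) gives $|u-\tilde u|\le CN(t)$ on $[-2\e T,t]$. By (\ref{diff}), the two delays and the two values of $J$ at time $t$ also differ by at most $CN(t)$. Now
\[
\log j=u(\s(t))+\log\beta(v(\s(t)))+J(v_t)+\log G(v(t)).
\]
For both solutions, $u$ and $\log\beta(v)$ are uniformly Lipschitz in time, by (\ref{vW}). Both departure times lie in $[-2\e T,t-Th_0]$. Therefore
\begin{equation}\label{j}
|\log j-\log\tilde j|\le C_4N+\chi(v)\,\omega .
\end{equation}
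Where $\omega>0$, the equations for $v$ and $\tilde v$, together with (\ref{boot}) and (\ref{vW}), give
\[
\omega'\le\frac{|j-\tilde j|}{v}-\frac jv\,\omega\le\frac jv\,(2C_4N-\omega)+C\chi(v)\,\omega .
\]
Integrate this from the last time $s\le t$ with $\omega(s)\le2C_4N(t)$. We obtain $\omega(t)\le CN(t)$, and hence
\[
\Omega(t)\le C\Bigl(T\delta+\Omega(t-Th_0)+\int_{t_*}^t\chi(v)\,\Omega\Bigr).
\]
Apply Gronwall's inequality on successive intervals of length $Th_0$. Their number is bounded independently of $T$, so (\ref{chi}) yields $\Omega+N\le e^{o(T)}\delta$. As $\delta\le e^{-c_1T}$, the inequalities (\ref{boot}) remain strict for large $T$. Hence $t^*=2\Pi T$.

Both $a'$ and $\tilde a'$ equal $\Pi T+o(T)$. They therefore lie in low intervals of both solutions, where $u',\tilde u'\ge\kappa$. This gives $|a'-\tilde a'|\le e^{o(T)}\delta$ and proves (\ref{grow}).

Finally, for $s\in I$, the definition of $\omega$, (\ref{vW}) and (\ref{tiny}) give
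\[
|v(a'+s)-\tilde v(\tilde a'+s)|\le\delta e^{-\mu(a'+s-t_*)}+e^{-c_1T}\bigl(\Omega(2\Pi T)+C|a'-\tilde a'|\bigr).
\]
Since $a'+s-t_*\ge\tau_\infty T$ for large $T$, estimate (\ref{shrink}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For large $T$, the proof of Theorem \ref{B} provides a periodic solution whose period is one cycle. This period is minimal by Lemma \ref{cycle}(i). Lemma \ref{shape} gives (\ref{period}).

Fix a large $T$, and compare any solution that has property $(\Sigma)$ at some time with the periodic one. By (\ref{shrink}), the distances $\delta$ for successive cycles decay geometrically. By (\ref{grow}), so do the differences of the cycle lengths and the distances between the solutions during a cycle. Hence the solution converges exponentially to a translate of the periodic solution.

Suppose that $w_0\le w_-$ and $v(0)\le v_-$. By (\ref{down}) we have $v\le v_-$ and $u'\ge\kappa$ until $w$ reaches $w_-$. At that time $(\Sigma)$ holds, so the solution converges.

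Finally, the conditions in Lemma \ref{cycle}(i) are strict. By continuous dependence, a solution that starts close enough to the periodic orbit has property $(\Sigma)$ at a later time and stays close to the orbit for three further cycles. Its distance $\delta$ is then as small as we like, and Lemma \ref{contract} keeps it close for all later times. This proves orbital asymptotic stability.
\end{proof}

\section{Discussion}\label{disc}

We have shown that the stem cell equation has periodic solutions far from bifurcation, with maturation speed and progenitor growth depending on both maturity and mature cell number. Three dimensionless quantities organize the results. They are the ratio $\mu h$ of maturation time to mature cell lifetime, the sensitivity $L$ of the non-cyclic feedback, and the size of $q$ relative to the maturation time. If either of the first two is small relative to the other, in the sense of (\ref{C}), periodic solutions exist throughout the region of linear instability. If the third is large, they exist whatever the first two are.

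The results also address the question in \cite{GW} about mechanisms at the cell level. Regulation of stem cell net growth, combined with a maturation delay, is enough to sustain oscillations. Bounded regulation of commitment, maturation and amplification cannot remove them once maturation is slow. In that regime the period (\ref{period}) depends to leading order on only five numbers: the two extreme stem cell growth rates, the two extreme maturation times, and $\mu$. The mortality $\mu$ drops out if mature cells die faster than the stem cell pool can shrink. Condition (\ref{strong}) does not involve $q'(v^*)$. By flattening $q$ near $v^*$ in a model with $L=0$, one therefore obtains a large periodic solution together with a linearly stable equilibrium.

Theorem \ref{A} differs from the results in \cite{HT,adH,ILW,MPN,MPNP} in how instability is used. We do not locate the characteristic roots, which depend here on an arbitrary kernel, and we do not estimate a spectral projection on the cone. The absence of double zeros is enough. Since only (H) and (L) enter, the theorem also applies to other systems in which a per capita growth rate controls a delayed production term.

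Two questions remain open. The first is whether instability implies a periodic solution when both (\ref{C}) and (\ref{strong}) fail, that is, for short-lived mature cells, substantial regulation of $\beta\cF$ and moderate stem cell feedback. Our proof of Lemma \ref{phase} does not extend to that range. The second is whether the solution in Theorem \ref{main}(a) is unique and stable for rates of Hill type. We have proved stability only for slow maturation.

\begin{thebibliography}{99}\small

\bibitem{Alt} W.~Alt, Periodic solutions of some autonomous differential equations with variable time delay, Lecture Notes in Math. 730, Springer, 1979, 16--31.

\bibitem{adH} U.~an der Heiden, Periodic solutions of a nonlinear second-order differential equation with delay, J. Math. Anal. Appl. 70 (1979), 599--609.

\bibitem{BGR} I.~Bal\'azs, Ph.~Getto, G.~R\"ost, A continuous semiflow on a space of Lipschitz functions for a differential equation with state-dependent delay from cell biology, J. Differential Equations 304 (2021), 73--101; arXiv:1903.01774.

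\bibitem{BBCCL} J.~B.~van den Berg, M.~Breden, M.~Cadiot, K.~E.~M.~Church, J.-P.~Lessard, Computer-assisted proofs of periodic solutions of state-dependent delay equations beyond perturbative regimes, arXiv:2610.36216.

\bibitem{DMPZ} M.~Doumic, A.~Marciniak-Czochra, B.~Perthame, J.~P.~Zubelli, A structured population model of cell differentiation, SIAM J. Appl. Math. 71 (2011), 1918--1940.

\bibitem{Driver} R.~D.~Driver, Linear differential systems with small delays, J. Differential Equations 21 (1976), 148--166.

\bibitem{GGNS} Ph.~Getto, M.~Gyllenberg, Y.~Nakata, F.~Scarabel, Stability analysis of a state-dependent delay differential equation for cell maturation: analytical and numerical methods, J. Math. Biol. 79 (2019), 281--328.

\bibitem{GW} Ph.~Getto, M.~Waurick, A differential equation with state-dependent delay from cell population biology, J. Differential Equations 260 (2016), 6176--6200; arXiv:1411.3097.

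\bibitem{HT} K.~P.~Hadeler, J.~Tomiuk, Periodic solutions of difference-differential equations, Arch. Rational Mech. Anal. 65 (1977), 87--95.

\bibitem{HVL} J.~K.~Hale, S.~M.~Verduyn Lunel, Introduction to Functional Differential Equations, Springer, 1993.

\bibitem{HW} Q.~Hu, J.~Wu, Global Hopf bifurcation for differential equations with state-dependent delay, J. Differential Equations 248 (2010), 2801--2840.

\bibitem{ILW} A.~F.~Ivanov, B.~Lani-Wayda, Periodic solutions for an $N$-dimensional cyclic feedback system with delay, J. Differential Equations 268 (2020), 5366--5412.

\bibitem{Kr} M.~A.~Krasnosel'skii, Positive Solutions of Operator Equations, Noordhoff, 1964.

\bibitem{MPN} J.~Mallet-Paret, R.~D.~Nussbaum, Boundary layer phenomena for differential-delay equations with state-dependent time lags, I, Arch. Rational Mech. Anal. 120 (1992), 99--146.

\bibitem{MPNP} J.~Mallet-Paret, R.~D.~Nussbaum, P.~Paraskevopoulos, Periodic solutions for functional differential equations with multiple state-dependent time lags, Topol. Methods Nonlinear Anal. 3 (1994), 101--162.

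\bibitem{MPS} J.~Mallet-Paret, G.~R.~Sell, Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions, J. Differential Equations 125 (1996), 385--440; The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay, ibid., 441--489.

\bibitem{Sieber} J.~Sieber, Finding periodic orbits in state-dependent delay differential equations as roots of algebraic equations, Discrete Contin. Dyn. Syst. 32 (2012), 2607--2651.

\bibitem{SK} H.~L.~Smith, Y.~Kuang, Periodic solutions of differential delay equations with threshold-type delays, Contemp. Math. 129 (1992), 153--176.

\bibitem{Wa} H.-O.~Walther, Stable periodic motion of a system with state dependent delay, Differential Integral Equations 15 (2002), 923--944.

\end{thebibliography}
\end{document}
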